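\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\mc}{\mathcal}
\newcommand{\al}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\ii}{\infty}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{df}{Definition}[section]

\title{A Non-commutative Variational Wiener-Wintner Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a trace preserving homomorphism $\al$ of a semifinite von Neumann algebra, $1<p\le 2$ and $r>p/(p-1)$, we prove a weak type $(p,p)$ inequality for the $r$-variation of the averages $\frac1n\sum_{k<n}\lb^k\al^k(x)$, in which one projection serves every $\lb$ on the unit circle. Ergodicity is not assumed, and for $p=2$ the range $r>2$ is optimal. A similar inequality is proved for the modulated ergodic Hilbert transform of a bounded element.
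\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The $r$-variation of a family of numbers $\{c_n\}$ is
$$
V_r(c_n)=\sup_{K,\ n_0<\dots<n_K}\Big(\sum_{k=1}^K|c_{n_k}-c_{n_{k-1}}|^r\Big)^{1/r}.
$$
If it is finite, the family converges and makes at most $(V_r/\dt)^r$ jumps of size $\dt$. Oberlin, Seeger, Tao, Thiele and Wright \cite{osttw} used time-frequency analysis to give the Wiener-Wintner theorem the following quantitative form. Here and below $p'=p/(p-1)$.

\begin{teo}\label{classical}
Let $\{T_t\}$ be a measure preserving flow on a probability space, $1<p<\ii$ and $r>\max\{2,p'\}$. If $f\in L^p$, then for almost every $\omega$
$$
\sup_{\theta\in\mathbb R}V_r\Big(\frac1{2N}\int_{-N}^Ne^{i\theta t}f(T_t\omega)\,dt\Big)<\ii,
$$
the variation being taken in $N>0$.
\end{teo}

They also treat truncated singular integrals, sharpening a theorem of Lacey and Terwilleger \cite{lt}. The case of a single frequency goes back to \cite{bo,jkrw}, and polynomial phases are considered in \cite{bjt}.

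Our purpose is to prove a counterpart of Theorem \ref{classical} for a trace preserving homomorphism of a von Neumann algebra. When the trace is finite, we reach the same range of exponents. The main result, Theorem \ref{main}, says that for $x\in\mc L^p$, $1<p\le2$, $r>p'$ and $\ep>0$ there is a projection $e$ with $\tau(e^\perp)\le\ep$ such that the modulated averages of $x$, evaluated at any state of $e\mc Me$, have $r$-variation at most $C\ep^{-1/p}\|x\|_p$ at every frequency.

The non-commutative Wiener-Wintner theorem was proved by Litvinov \cite{li} for ergodic homomorphisms and finite traces. It has been extended to several parameters \cite{hs}, to other weights and operators \cite{ob}, and to amenable groups \cite{bkh}. These results are qualitative. Square function estimates along a fixed sequence of times are available \cite{hlx}, but we know of no published estimate of the variation itself, even at one frequency.

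We write the problem, after a duality argument, as a bound for the trace of a product of three matrices. Modulation can be encoded in such a triangular form, as in \cite{ktz}. We estimate the form through a convex trace function of Gaussian-weighted matrices that dissipates under the heat flow. This scheme is not ours. It develops the telescoping identities of Kova\v c \cite{ko} and Durcik \cite{du}, and we recall it, with the function $\tr T^{3/2}$ and with the idea of charging changes of coefficients to the energy, from the preprints \cite{oa} on the scalar triangular Hilbert transform. No result of those works is assumed. The version proved below has operator coefficients and uses a logarithmic energy at each spectral level, so that only $\mc L^2$-norms appear; this gives the range $r>p'$. It is also uniform in the ratio of the Gaussian widths, which allows us to treat the sharp cutoff in the averages.

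\vskip 5pt
Let $\mc M$ be a von Neumann algebra with unit $\mathbb I$ and a faithful normal semifinite trace $\tau$. We write $P(\mc M)$ for its projections, $e^\perp=\mathbb I-e$, and $\mc L^p=\mc L^p(\mc M,\tau)$ for the non-commutative $L^p$-spaces, with $\mc L^\ii=\mc M$. Let $\al:\mc M\to\mc M$ be a normal $*$-homomorphism with $\tau\circ\al=\tau$. It acts isometrically on each $\mc L^p$. For $\lb\in\mathbb C_1=\{z\in\mathbb C:|z|=1\}$ put
\begin{equation}\label{av}
a_n(x,\lb)=\frac1n\sum_{k=0}^{n-1}\lb^k\al^k(x),\qquad a_0(x,\lb)=0,
\end{equation}
and, if $\al$ is an automorphism,
\begin{equation}\label{hi}
h_n(x,\lb)=\sum_{0<|k|\le n}\frac{\lb^k\al^k(x)}k,\qquad h_0(x,\lb)=0.
\end{equation}
The only ergodic theorem we need is the maximal inequality of Junge and Xu.

\begin{teo}[\cite{jx}]\label{JX}
If $1<q<\ii$ and $x\in\mc L^q_+$, there is $b\in\mc L^q_+$ such that $\|b\|_q\le C_q\|x\|_q$ and $a_n(x,1)\le b$ for all $n$. The constant depends only on $q$.
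\end{teo}

Let $g_t(u)=(2\pi t)^{-1/2}e^{-u^2/2t}$ and $d_t=\sqrt t\,g_t'$. Then $\partial_tg_t=\frac12g_t''$, $g_s*g_t=g_{s+t}$, and
\begin{equation}\label{gauss}
|d_t|\le2g_{2t},\qquad g_s\le2g_t\ \ (s\le t\le4s),\qquad\sum_{n\in\mathbb Z}g_t(n-u)\le2\ \ (t\ge1).
\end{equation}
We write $A\lesssim B$ if $A\le CB$, where $C$ may depend only on the exponents $p,q,r,\gamma,\dt$ in use.

\section{Non-commutative variational Wiener-Wintner property}

In this section $z=\{z_n(\lb):n\ge0,\ \lb\in\mathbb C_1\}$ is a family in $\mc L^1+\mc M$ with $z_0(\lb)=0$. The families (\ref{av}) and (\ref{hi}) will be denoted by $a(x)$ and $h(x)$.

\begin{df}\label{def}
For $e\in P(\mc M)$ put
$$
\mc V_r(z,e)=\sup_{\lb\in\mathbb C_1}\ \sup_\varphi\ V_r\big(\varphi(ez_n(\lb)e)\big),
$$
where $\varphi$ runs over all states of $e\mc Me$. We set $\mc V_r(z,e)=\ii$ if some $ez_n(\lb)e$ is unbounded. The family $z$ has the {\it $r$-variational Wiener-Wintner property} if for every $\ep>0$ there is $e\in P(\mc M)$ with $\tau(e^\perp)\le\ep$ and $\mc V_r(z,e)<\ii$.
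\end{df}

If $\mc M=L^\ii(\Omega)$, then $\mc V_r(a(x),e)$ is the essential supremum over the set $e$ of the function $\sup_\lb V_r(a_n(x,\lb)(\omega))$. So on a probability space Definition \ref{def} expresses the conclusion of Theorem \ref{classical} for a single transformation.

\begin{rem}
The variation has to be taken state by state. Without ergodicity, even the convergence in $\mc M$ of all the sequences $\{ea_n(x,\lb)e\}$, which is the property studied in \cite{li}, can fail. Let $\mc M=L^\ii(\mathbb C_1^2)$, $\al(x)(s,w)=x(s,sw)$ and $x(s,w)=w$. Given a set $e$ of positive measure, choose $s_0$ such that $e\cap(U\times\mathbb C_1)$ has positive measure for every neighborhood $U$ of $s_0$. Then $a_n(x,\bar s_0)\to0$ almost everywhere, while $\|ea_n(x,\bar s_0)\|_\ii=1$ for all $n\ge1$.
\end{rem}

We shall verify the property by duality. Call a finite family $\{y_i\}\subset(\mc L^1\cap\mc M)_+$ {\it admissible} if $\sum_iy_i\le\mathbb I$ and $\sum_i\tau(y_i)\le1$. Put
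\begin{equation}\label{MK}
M_K(z)=\sup\sum_i\sum_{k=1}^K\Big|\tau\big(y_i\,[z_{n_{i,k}}(\lb_i)-z_{n_{i,k-1}}(\lb_i)]\big)\Big|,
\end{equation}
the supremum being over admissible families, frequencies $\lb_i\in\mathbb C_1$ and integers $0\le n_{i,0}\le\dots\le n_{i,K}$. This quantity is subadditive in $z$.

\begin{pro}\label{dual}
Let $B>0$ and $0<\gamma<1-1/r$. If $M_K(z)\le BK^\gamma$ for $K=2,4,8,\dots$, then there is $e\in P(\mc M)$ with $\tau(e^\perp)\le1$ and $\mc V_r(z,e)\lesssim B$.
\end{pro}

\begin{proof}
Fix $K$ and let $\mu_K=BK^\gamma$. Let $Z$ be the set of real parts of the operators $\sum_{k=1}^Kc_k[z_{n_k}(\lb)-z_{n_{k-1}}(\lb)]$, where $|c_k|\le1$, $\lb\in\mathbb C_1$ and $n_0\le\dots\le n_K$. For $y\in\mc M_+$ define
$$
F(y)=\sup\Big\{\sum_i\tau\big(y_i(w_i-\mu_K)\big):\ w_i\in Z,\ y_i\in(\mc L^1\cap\mc M)_+,\ \sum_iy_i\le y\Big\},
$$
with finite sums. If $\sum y_i\le\mathbb I$ and $s=\sum\tau(y_i)$, then $\sum\tau(y_iw_i)\le\mu_K\max\{1,s\}$. Hence $F(\mathbb I)\le\mu_K$. The function $F$ is nonnegative, increasing, positively homogeneous and superadditive, so $F(y)\le\mu_K\|y\|_\ii$. The sandwich form of the Hahn-Banach theorem gives a positive functional $\psi$ on $\mc M$ with $\|\psi\|\le\mu_K$ and $\psi\ge F$ on $\mc M_+$.

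Let $\tau(b_K\,\cdot)$ be the normal part of $\psi$. Then $b_K\in\mc L^1_+$ and $\tau(b_K)\le\mu_K$. For $w\in Z$ and $y\in(\mc L^1\cap\mc M)_+$ the functional
$$
v\mapsto\psi(y^{1/2}vy^{1/2})-\tau\big(y^{1/2}vy^{1/2}(w-\mu_K)\big)
$$
is positive on $\mc M$, and therefore so is its normal part. Evaluating the latter at $\mathbb I$ gives $\tau(yw)\le\tau(y(b_K+\mu_K))$. With a suitable choice of the $c_k$ this reads
\begin{equation}\label{dom}
\sum_{k=1}^K\big|\tau\big(y[z_{n_k}(\lb)-z_{n_{k-1}}(\lb)]\big)\big|\le\tau\big(y(b_K+\mu_K)\big).
\end{equation}

Now take any finite increasing sequence of times, and arrange the absolute values of the corresponding increments of $\tau(yz_n(\lb))$ as $\dt_1\ge\dt_2\ge\cdots$. The sum of the first $2^j$ of them is bounded by (\ref{dom}) with $K=2^{j+1}$. Thus
$$
\Big(\sum_k\dt_k^r\Big)^{1/r}\le\sum_{j\ge0}2^{j/r}\dt_{2^j}\le\tau\big(y(b+\mu)\big),
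$$
where
$$
b=\sum_{j\ge0}2^{-j(1-1/r)}b_{2^{j+1}},\qquad\mu=\sum_{j\ge0}2^{-j(1-1/r)}\mu_{2^{j+1}}.
$$
Here $\tau(b)\le\mu\lesssim B$. Let $e=1_{[0,\mu]}(b)$, so that $\tau(e^\perp)\le1$. If $y\in(\mc L^1\cap e\mc Me)_+$ and $\tau(y)=1$, then $V_r(\tau(yz_n(\lb)))\le2\mu$ for every $\lb$. Since $z_0(\lb)=0$, all the operators $ez_n(\lb)e$ are bounded. The states $\tau(y\,\cdot)$ are weak$^*$ dense among the states of $e\mc Me$, and $V_r$ is lower semicontinuous. Therefore $\mc V_r(z,e)\le2\mu$.
\end{proof}

\section{Dissipation of a trace energy}

From now on, matrices are finite and rectangular, with entries in $\mc M$. On square matrices we use the trace $\tr=\mathrm{Tr}\otimes\tau$, and $\|X\|_2^2=\tr(X^*X)$. For $\sg>0$ and positive matrices $P,Q$ of suitable sizes put
$$
N_\sg(X;P,Q)=\sg\big\|(\sg+P)^{-1/2}X(\sg+Q)^{-1/2}\big\|_2^2=\sg\tr\big(X^*(\sg+P)^{-1}X(\sg+Q)^{-1}\big).
$$
This quantity decreases when $P$ or $Q$ increases, and
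\begin{equation}\label{double}
N_\sg(X;P,Q)\le4N_\sg(X;2P,2Q).
\end{equation}

Let $J_0,J_1,J_2$ be finite sets with maps $\pi_v:J_v\to\mathbb Z$. Given $\xi=(\xi_0,\xi_1,\xi_2)\in\mathbb R^3$ and a function $g$ on $\mathbb R$, let $g^{[v]}$ be the diagonal $J_v\times J_v$ matrix with scalar entries $g(\pi_v(j)-\xi_v)$. For $\beta\ge1$ we consider on $\mathbb R^3\times[1,\ii)$ the measure
$$
d\mu_\beta=g_{\beta t}(\xi_0+\xi_1+\xi_2)\,d\xi\,\frac{dt}t.
$$

\begin{lm}\label{energy}
Let $A$ and $B$ be $J_0\times J_1$ and $J_0\times J_2$ matrices with entries in $\mc L^2\cap\mc M$. Let $m(t)$, $t\ge1$, be a diagonal $J_0\times J_0$ matrix whose entries are scalar step functions, bounded by $1$, each with at most $K\ge0$ discontinuities. Put
$$
\widetilde A=m(t)A\,(g_{\beta t}^{[1]})^{1/2},\qquad\widetilde B=B\,(g_{\beta t}^{[2]})^{1/2},
$$
$$
X=\widetilde B^*d_t^{[0]}\widetilde A,\qquad P=\widetilde B^*g_t^{[0]}\widetilde B,\qquad Q=\widetilde A^*g_t^{[0]}\widetilde A.
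$$
Then, for all $\sg>0$ and $\beta\ge1$,
$$
\int N_\sg(X;P,Q)\,d\mu_\beta\le8(K+1)\big(\|A\|_2^2+\|B\|_2^2\big).
$$
\end{lm}

\begin{proof}
Let $\Phi(u)=u-\sg\log(1+u/\sg)$. For a smooth family of positive matrices $T$ over $\mc L^1\cap\mc M$, the first derivatives of $\tr\Phi(T)$ are $\tr(\Phi'(T)\partial_aT)$, and
\begin{equation}\label{second}
\partial_a\partial_b\tr\Phi(T)=\tr\big(\Phi'(T)\partial_a\partial_bT\big)+\mc H_T(\partial_aT,\partial_bT),
\end{equation}
where $\mc H_T(Y,Z)=\sg\tr((\sg+T)^{-1}Y(\sg+T)^{-1}Z)$. On self-adjoint matrices $\mc H_T$ is a positive symmetric form, and $\mc H_T(Y,Y)$ decreases when $T$ increases. Since $0\le\Phi'\le1$, we also have
\begin{equation}\label{lip}
0\le\tr\Phi(T+\Delta)-\tr\Phi(T)\le\tr\Delta,\qquad\Delta\ge0.
\end{equation}

Consider the block row $R=(g_t^{[0]})^{1/2}[\widetilde A,\widetilde B]$ and put $S=R^*R$, $T=RR^*$. Then $T=T_1+T_2$, where $T_1$ comes from $\widetilde A$ and does not depend on $\xi_2$, while $T_2$ comes from $\widetilde B$ and does not depend on $\xi_1$. Since $\Phi(0)=0$, we may define
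$$
U=\tr\Phi(S)=\tr\Phi(T).
$$
With $\partial_v=\partial/\partial\xi_v$, put $H_0=\mc H_S(\partial_0S,\partial_0S)$ and $H_v=\mc H_T(\partial_vT,\partial_vT)$ for $v=1,2$.

Suppose first that $t$ lies in an interval on which $m$ is constant. The matrix $S$ is linear in $g_t^{[0]}$, and $T$ is affine in each of $g_{\beta t}^{[1]}$ and $g_{\beta t}^{[2]}$. Differentiate $U$ in $t$ through these three weights, using $S$ for the first and $T$ for the other two. The heat equation and (\ref{second}) give
\begin{equation}\label{heat}
2\partial_tU=(\partial_0^2U-H_0)+\beta(\partial_1^2U-H_1)+\beta(\partial_2^2U-H_2).
\end{equation}
Moreover $\partial_1\partial_2T=0$, so that
\begin{equation}\label{mixed}
\partial_1\partial_2U=\mc H_T(\partial_1T,\partial_2T)\le\tfrac12(H_1+H_2).
\end{equation}

Write $\langle G\rangle=\int_{\mathbb R^3}G\,g_{\beta t}(\xi_0+\xi_1+\xi_2)\,d\xi$, and let $E=\langle U\rangle$. Locally uniformly in $t$, the function $U$ and its derivatives are bounded by a Gaussian in $(\xi_0,\xi_1)$ plus a Gaussian in $(\xi_0,\xi_2)$. We may therefore differentiate under the integral and integrate by parts. In particular, all the numbers $\langle\partial_a\partial_bU\rangle$ are equal to
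$$
J=\int_{\mathbb R^3}U\,g_{\beta t}''(\xi_0+\xi_1+\xi_2)\,d\xi.
$$
From (\ref{heat}) and (\ref{mixed}) we obtain
\begin{equation}\label{E}
2E'=(3\beta+1)J-\langle H_0\rangle-\beta\langle H_1+H_2\rangle\le-\langle H_0\rangle+\frac{\beta+1}2\langle H_1+H_2\rangle.
\end{equation}

To absorb the last term, let $E_v=\int_{\mathbb R^2}\tr\Phi(T_v)\,d\xi_0\,d\xi_v$ for $v=1,2$. Apply (\ref{heat}) with $B=0$, respectively $A=0$. The second derivatives now integrate to zero. As $T_v\le T$ and $\partial_vT_v=\partial_vT$, it follows that
$$
2E_v'\le-\beta\int_{\mathbb R^2}\mc H_{T_v}(\partial_vT_v,\partial_vT_v)\,d\xi_0\,d\xi_v\le-\beta\langle H_v\rangle.
$$
Together with (\ref{E}) and $\beta\ge1$, this shows that $\mc E=E+E_1+E_2$ satisfies
$$
2\mc E'\le-\langle H_0\rangle.
$$

Let $D=\|A\|_2^2+\|B\|_2^2$. Since $0\le\Phi(u)\le u$ and the Gaussians have integral $1$, we have $0\le\mc E\le2D$. Next consider a discontinuity of $m$, and let $J_*$ be the set of rows whose multipliers change there. The matrix $S$ is the sum of $R_j^*R_j$ over the rows $R_j$ of $R$. Its new value is thus at most its old value plus $\sum_{j\in J_*}R_j^*R_j$, formed with the new rows. By (\ref{lip}), $E$ increases by at most $\sum_{j\in J_*}(\|A_j\|_2^2+\|B_j\|_2^2)$, where $A_j,B_j$ are the rows of $A,B$. The same bound holds for $E_1$, and $E_2$ does not change. So the upward jumps of $\mc E$ add up to at most $2KD$, and
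\begin{equation}\label{H0}
\int_1^\ii\langle H_0\rangle\,dt\le4(K+1)D.
\end{equation}

Finally, the positive matrix $S$ has diagonal blocks $Q$ and $P$, whence $S\le2\operatorname{diag}(Q,P)$. The off-diagonal blocks of $\partial_0S$ are $-t^{-1/2}X$ and its adjoint. By the monotonicity of $\mc H$ and (\ref{double}),
$$
H_0\ge\frac2t\,N_\sg(X;2P,2Q)\ge\frac1{2t}\,N_\sg(X;P,Q).
$$
The lemma now follows from (\ref{H0}).
\end{proof}

\section{A non-commutative trilinear inequality}

The quantities estimated in Lemma \ref{energy} control the trace of a cyclic product. The index $v$ is taken modulo $3$.

\begin{lm}\label{triangle}
For $v=0,1,2$ let $W_v$ be a $J_v\times J_{v+1}$ matrix with entries in $\mc L^2\cap\mc M$, and let $D_v$ be a $J_v\times J_v$ matrix with $\|D_v\|_\ii\le2$. Put
$$
N_{v,n}=N_{4^n}\big(W_{v-1}D_vW_v;\ W_{v-1}W_{v-1}^*,\ W_v^*W_v\big),\qquad n\in\mathbb Z.
$$
Then
$$
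|\tr(D_0W_0D_1W_1D_2W_2)|\le16\sum_{v=0}^2\ \sum_{n:\ 2^{n-1}<\|W_v\|_\ii}2^n\,(N_{v,n}N_{v+1,n})^{1/2}.
$$
\end{lm}

\begin{proof}
Define
$$
W_v^{\le n}=W_v\,1_{[0,4^n]}(W_v^*W_v)=1_{[0,4^n]}(W_vW_v^*)\,W_v,\qquad W_v^{(n)}=W_v^{\le n}-W_v^{\le n-1}.
$$
Let $\Theta_n$ be the trace in question with every $W_v$ replaced by $W_v^{\le n}$. For large $n$ it equals the original trace, and $|\Theta_n|\le8\cdot2^n\|W_1\|_2\|W_2\|_2\to0$ as $n\to-\ii$.

The difference $\Theta_n-\Theta_{n-1}$ is a sum of three traces. In the $v$-th one, $W_v$ is replaced by $W_v^{(n)}$, and each of the other two matrices $W_u$ by a matrix $W_u'$ equal to $W_u^{\le n}$ or $W_u^{\le n-1}$. This term vanishes unless $2^{n-1}<\|W_v\|_\ii$. By the polar decomposition, $W_v^{(n)}=W_v^{(n)}GW_v^{(n)}$ for some $G$ with $\|G\|_\ii\le2^{1-n}$. So the term equals
$$
\tr(YGY'D_{v+2}),\qquad Y=W_{v-1}'D_vW_v^{(n)},\quad Y'=W_v^{(n)}D_{v+1}W_{v+1}'.
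$$
The matrix $Y$ is $W_{v-1}D_vW_v$ multiplied on the left by a spectral projection of $W_{v-1}W_{v-1}^*$ and on the right by one of $W_v^*W_v$. Both projections correspond to subsets of $[0,4^n]$. Hence $\|Y\|_2^2\le4\cdot4^nN_{v,n}$, and likewise $\|Y'\|_2^2\le4\cdot4^nN_{v+1,n}$. By the Cauchy-Schwarz inequality the term is at most $16\cdot2^n(N_{v,n}N_{v+1,n})^{1/2}$ in absolute value. It remains to sum over $v$ and $n$.
\end{proof}

\section{Estimates for modulated kernels}

Throughout this section we fix $x\in\mc L^2\cap\mc M$ with $\|x\|_2\le1$, an admissible family $\{y_i\}_{i\in I}$, frequencies $\lb_i\in\mathbb C_1$ and an integer $L\ge1$. Put $y_i(l)=\al^l(y_i)$. Let $f(l)=\al^l(x)$ for $0\le l<3L$, and $f(l)=0$ for all other integers $l$. For a family $\chi=\{\chi_i\}$ of functions on $\mathbb R$ define
$$
\Lambda(\chi)=\frac1L\sum_{i\in I}\sum_{l=L}^{2L-1}\sum_{n\in\mathbb Z}\chi_i(n)\lb_i^n\,\tau\big(y_i(l)f(l+n)\big).
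$$
This is a finite sum, and
\begin{equation}\label{trivial}
|\Lambda(\chi)|\le\|x\|_\ii\max_i\sum_{n\in\mathbb Z}|\chi_i(n)|.
\end{equation}
If the $\chi_i$ are supported in $[0,L]$, or in $[-L,L]$ when $\al$ is an automorphism, the invariance of $\tau$ gives
\begin{equation}\label{transfer}
\Lambda(\chi)=\sum_i\tau\Big(y_i\sum_n\chi_i(n)\lb_i^n\al^n(x)\Big).
\end{equation}

To express $\Lambda$ through matrices, take the following sets, where intervals consist of integers:
$$
J_0=[0,L),\qquad J_1=(-L,3L),\qquad J_2=[L,2L)\times I,
$$
with $\pi_0(j)=j$, $\pi_1(k)=k$ and $\pi_2(l,i)=-l$. Define $J_v\times J_{v+1}$ matrices $F_v$ by
$$
F_0(j,k)=f(j+k),\quad F_1(k,(l,i))=\lb_i^{k-l}y_i(l)^{1/2},\quad F_2((l,i),j)=\lb_i^jy_i(l)^{1/2}.
$$
For each $j\in J_0$ the set $j+J_1$ contains the support of $f$. Therefore
\begin{equation}\label{matrix}
L^2\Lambda(\chi)=\sum_{j,k,l,i}\chi_i(j+k-l)\,\tau\big(F_0(j,k)F_1(k,(l,i))F_2((l,i),j)\big).
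\end{equation}
We have $\|F_v\|_2^2\le4L^2$ for each $v$. Also, for $s,t\ge1$,
\begin{equation}\label{norms}
\big\|(g_s^{[v]})^{1/2}F_v(g_t^{[v+1]})^{1/2}\big\|_\ii\le
\begin{cases}2\|x\|_\ii,&v=0,\\2,&v=1,2.\end{cases}
\end{equation}
Indeed, the squared norm of a matrix is at most the sum of the squared norms of its entries, of its rows, or of its columns. Use these three bounds for $v=0,1,2$ respectively, together with (\ref{gauss}) and $\sum_iy_i(l)\le\mathbb I$.

The first estimate concerns smooth kernels summed over arbitrarily many scales.

\begin{pro}\label{long}
Let $K\ge1$. Let $m_i$ be compactly supported step functions on $[1,\ii)$, bounded by $1$, each with at most $K+1$ discontinuities. Let $\kappa_t(u)$ be measurable with $|\kappa_t|\le g_{2t}$, and put
$$
\chi_i=\int_1^\ii m_i(t)\,\kappa_t*d_t*d_t*d_t\,\frac{dt}t.
$$
Then $|\Lambda(\chi)|\lesssim K^{1/2}+\|x\|_\ii$.
\end{pro}

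\begin{proof}
Let $m(t)$ be the diagonal $J_2\times J_2$ matrix with entry $m_i(t)$ at $(l,i)$. Put $w_v=g_{2t}^{[v]}$ and
$$
W_v=w_v^{1/2}F_vw_{v+1}^{1/2},\qquad D_v=w_v^{-1}d_t^{[v]}\ \ (v=0,1),\qquad D_2=m(t)w_2^{-1}d_t^{[2]}.
$$
Then $\|D_v\|_\ii\le2$ by (\ref{gauss}). Since
$$
(\kappa_t*d_t*d_t*d_t)(u_0+u_1+u_2)=\int_{\mathbb R^3}\kappa_t(\xi_0+\xi_1+\xi_2)\prod_vd_t(u_v-\xi_v)\,d\xi,
$$
formula (\ref{matrix}) yields
$$
L^2|\Lambda(\chi)|\le\int|\tr(D_0W_0D_1W_1D_2W_2)|\,d\mu_2.
$$

Apply Lemma \ref{energy} with $\beta=2$, with $(J_v,J_{v+1},J_{v-1})$ in the role of $(J_0,J_1,J_2)$, and with $A=F_v$, $B=F_{v-1}^*$. We take the multiplier $m(t)$ if $v=2$ and the identity otherwise. In each case
$$
X=W_{v-1}D_vW_v,\qquad P\le2W_{v-1}W_{v-1}^*,\qquad Q\le2W_v^*W_v.
$$
In view of (\ref{double}), the numbers $N_{v,n}$ of Lemma \ref{triangle} therefore satisfy, uniformly in $n$,
$$
\int N_{0,n}\,d\mu_2+\int N_{1,n}\,d\mu_2\lesssim L^2,\qquad\int N_{2,n}\,d\mu_2\lesssim KL^2.
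$$
Now use Lemma \ref{triangle}, the bounds (\ref{norms}) and the Cauchy-Schwarz inequality. The term $v=0$ involves only $N_{0,n}$ and $N_{1,n}$, so
$$
|\Lambda(\chi)|\lesssim\sum_{2^{n-1}<2\|x\|_\ii}2^n+K^{1/2}\sum_{2^{n-1}<2}2^n\lesssim\|x\|_\ii+K^{1/2}.\qedhere
$$
\end{proof}

The second estimate allows kernels whose shape depends on $i$, provided that for each $i$ only a limited number of scales is present.

\begin{pro}\label{short}
Let $\beta\ge1$ and $1<q<\ii$. Let $c_{i,t}(u)$ be measurable and satisfy $|c_{i,t}|\le\gamma_i(t)g_{3\beta t}$, where the $\gamma_i$ are bounded and compactly supported, and $\int_1^\ii\gamma_i(t)^2\,dt/t\le\Gamma^2$ for every $i$. Put
$$
\chi_i=\int_1^\ii c_{i,t}*d_t\,\frac{dt}t.
$$
Then $|\Lambda(\chi)|\lesssim\Gamma(1+\|x\|_{2q})$, with a constant independent of $\beta$.
\end{pro}

\begin{proof}
Let $X,P,Q$ be as in Lemma \ref{energy} for $A=F_0$, $B=F_2^*$ and the identity multiplier. Write $w_1(k)=g_{\beta t}(k-\xi_1)$ and $w_2(l)=g_{\beta t}(-l-\xi_2)$, and define a $J_1\times J_2$ matrix by
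$$
G(k,(l,i))=\frac{c_{i,t}(\xi_0+k-l)}{g_{3\beta t}(\xi_0+k-l)}\;w_1(k)^{1/2}F_1(k,(l,i))\,w_2(l)^{1/2}.
$$
The integral of $w_1(k)w_2(l)g_{\beta t}(\xi_0+\xi_1+\xi_2)$ in $\xi_1,\xi_2$ is $g_{3\beta t}(\xi_0+k-l)$. Hence (\ref{matrix}) gives
$$
L^2\Lambda(\chi)=\int\tr(XG)\,d\mu_\beta.
$$
By (\ref{norms}) we have $\|P\|_\ii\le4$, so
$$
|\tr(XG)|^2\le5\,N_1(X;P,Q)\,\tr\big(G^*(1+Q)G\big).
$$
Lemma \ref{energy} shows that $\int N_1(X;P,Q)\,d\mu_\beta\lesssim L^2$. It is thus enough to prove that
\begin{equation}\label{G}
\int\tr\big(G^*(1+Q)G\big)\,d\mu_\beta\lesssim\Gamma^2L^2\big(1+\|x\|_{2q}^2\big).
\end{equation}

Directly from the definition,
$$
\tr(G^*G)\le\sum_{k,l,i}\gamma_i(t)^2w_1(k)w_2(l)\,\tau(y_i(l)),
$$
and the integral of this sum is at most $4\Gamma^2L^2$. Next, the Cauchy-Schwarz inequality in $k$, with $\sum_kw_1(k)\le2$, gives
$$
\tr(G^*QG)\le2\sum_{j,k,l,i}\gamma_i(t)^2g_t(j-\xi_0)w_1(k)w_2(l)\,\tau\big(y_i(l)|f(j+k)|^2\big).
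$$
Integration in $\xi$ against $g_{\beta t}(\xi_0+\xi_1+\xi_2)$ turns the three Gaussian factors into $g_{(3\beta+1)t}(j+k-l)$.

For $s\ge1$ the sequence $\{g_s(n)\}_{n\ge0}$ is decreasing and has sum at most $2$. So it is a combination of the kernels $n^{-1}1_{[0,n)}$ with nonnegative coefficients of sum at most $2$. Apply Theorem \ref{JX} to the shift of $\ell^\ii(\mathbb Z)\overline\otimes\mc M$ and to its inverse. We obtain $b(l)\in\mc L^q_+$ such that
$$
\sum_ng_s(n)|f(l+n)|^2\le b(l)\quad(s\ge1),\qquad\sum_l\|b(l)\|_q^q\lesssim L\|x\|_{2q}^{2q}.
$$
Since $\|\sum_iy_i(l)\|_{q'}\le1$, H\"older's inequality gives
$$
\int\tr(G^*QG)\,d\mu_\beta\le2\Gamma^2L\sum_{l=L}^{2L-1}\sum_i\tau\big(y_i(l)b(l)\big)\lesssim\Gamma^2L^2\|x\|_{2q}^2.
$$
This proves (\ref{G}).
\end{proof}

\section{Proof of the main result}

We first combine the two kernel estimates to bound the quantity (\ref{MK}).

\begin{pro}\label{core}
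Let $x\in\mc L^2\cap\mc M$, and let $z=a(x)$ or, if $\al$ is an automorphism, $z=h(x)$. Then for every $\dt>0$ and $K=2,4,8,\dots$
$$
M_K(z)\lesssim K^\dt\big(K^{1/2}\|x\|_2+\|x\|_\ii\big).
$$
\end{pro}

\begin{proof}
By homogeneity it suffices to prove $M_K(z)\lesssim K^{1/2+\dt}$ when $\|x\|_2\le1$ and $\|x\|_\ii\le K^{1/2}$. Fix the data in (\ref{MK}). Replacing each $n_{i,k}$ that equals $0$ by $1$ changes the sum by at most $2\|x\|_\ii$, so we assume that $n_{i,k}\ge1$. Take $L$ larger than all the $n_{i,k}$.

For a function $\eta$ on $\mathbb R$ write $\eta^{(n)}(u)=n^{-1}\eta(u/n)$. Let $\eta=1_{[0,1)}$ if $z=a(x)$, and $\eta(u)=-u^{-1}1_{\{|u|>1\}}$ if $z=h(x)$. By (\ref{transfer}), the sum in (\ref{MK}) equals $\Lambda(\chi)$, where
\begin{equation}\label{chi}
\chi_i=\sum_{k=1}^Kc_{i,k}\big(\eta^{(n_{i,k})}-\eta^{(n_{i,k-1})}\big)
\end{equation}
for suitable $c_{i,k}\in\mathbb C_1$. Decompose $\eta=\psi+\rho$, where in the two cases respectively
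$$
\psi=g_4-2g_4'',\qquad\psi(u)=\frac1u\Big(\frac{g_4''(u)}{g_4''(0)}-1\Big).
$$

{\it The smooth part.} Differentiation shows that
$$
t\,\partial_t\psi^{(\sqrt t)}=\kappa_t*d_t*d_t*d_t,
$$
with $\kappa_t=-4d_t$ in the first case and $\kappa_t=-g_t/(2g_4''(0))$ in the second. In both cases $|\kappa_t|\lesssim g_{2t}$. Let $m_i=c_{i,k}$ on $[n_{i,k-1}^2,n_{i,k}^2)$ and $m_i=0$ elsewhere. Proposition \ref{long} shows that the part of (\ref{chi}) coming from $\psi$ contributes $\lesssim K^{1/2}$ to $\Lambda(\chi)$.

{\it The remainder.} In both cases $\int\rho=0$ and $|\rho|\lesssim g_5$. The function $\rho$ is smooth apart from jumps at points of $\{-1,0,1\}$, and away from these $(1+|u|)|\rho'(u)|\lesssim g_5(u)$. Consequently, for every $u\in\mathbb R$ and $N\ge1$, the supremum and the total variation of the function $n\mapsto\rho^{(n)}(u)$ on $[N,2N]$ are both $\lesssim g_{20N^2}(u)$.

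We suppress the index $i$ and set $c_0=c_{K+1}=0$. The part of (\ref{chi}) coming from $\rho$ is the sum over $N=1,2,4,\dots$ of
$$
\zeta_N=\sum_{k:\ N\le n_k<2N}(c_k-c_{k+1})\rho^{(n_k)}.
$$
For each $i$, at most $K+1$ of these functions are nonzero. They satisfy
\begin{equation}\label{zeta}
|\zeta_N|\lesssim g_{20N^2},\qquad\int\zeta_N=0,\qquad\operatorname{Var}(\zeta_N)\lesssim K/N.
\end{equation}
The first bound follows by summation by parts. In the last one, $\operatorname{Var}$ is the total variation on $\mathbb R$, and we used $\operatorname{Var}(\rho^{(n)})\lesssim1/n$.

By (\ref{trivial}), the terms with $N<K^2$ contribute $\lesssim\|x\|_\ii\log K$. For $N\ge K^2$ put $t_0=K^{-4}N^2\ge1$ and $t_1=K^4N^2$. As $t\,\partial_tg_{2t}=d_t*d_t$, we have
\begin{equation}\label{calderon}
\zeta_N=(\zeta_N-\zeta_N*g_{2t_0})+\zeta_N*g_{2t_1}-\int_{t_0}^{t_1}(\zeta_N*d_t)*d_t\,\frac{dt}t.
\end{equation}
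Any function $\zeta$ of bounded variation satisfies $\sum_n|\zeta(n)-\zeta(n-u)|\le(1+|u|)\operatorname{Var}(\zeta)$. Applying this to $\zeta_N$ and to $g_{2t_1}$, and using (\ref{zeta}), we get
$$
\sum_n|(\zeta_N-\zeta_N*g_{2t_0})(n)|\lesssim\sqrt{t_0}\,\frac KN=\frac1K,
$$
$$
\sum_n|(\zeta_N*g_{2t_1})(n)|\le\int|\zeta_N(u)|\sum_n|g_{2t_1}(n-u)-g_{2t_1}(n)|\,du\lesssim\frac N{\sqrt{t_1}}=\frac1{K^2}.
$$
By (\ref{trivial}), the first two terms of (\ref{calderon}), summed over $N$, contribute $\lesssim\|x\|_\ii$.

Split the integral in (\ref{calderon}) into the intervals $[4^jN^2,4^{j+1}N^2)$, where $-2\log_2K\le j<2\log_2K$. Fix $j$. The intervals belonging to different $N$ are disjoint. On the one belonging to $N\ge K^2$ put $c_{i,t}=-\zeta_N*d_t$, and put $c_{i,t}=0$ for all other $t$. Define $\beta\ge1$ by $3\beta=20\cdot4^{-j}+3$. On the interval belonging to $N$, (\ref{gauss}) and (\ref{zeta}) give
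$$
|c_{i,t}|\lesssim g_{20N^2+2t}\le2g_{3\beta t}.
$$
For each $i$, the function $c_{i,t}$ is nonzero on at most $K+1$ intervals, each of measure $\log4$ with respect to $dt/t$. So Proposition \ref{short} applies with $\Gamma\lesssim K^{1/2}$.

Summing over $j$ and collecting all the terms, we arrive at
$$
|\Lambda(\chi)|\lesssim K^{1/2}(1+\|x\|_{2q})\log K.
$$
Finally, $\|x\|_{2q}\le\|x\|_\ii^{1-1/q}\le K^{(1-1/q)/2}$, and it suffices to take $q$ close to $1$.
\end{proof}

We can now prove the non-commutative variational Wiener-Wintner theorem.

\begin{teo}\label{main}
Let $\mc M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\al:\mc M\to\mc M$ be a normal $*$-homomorphism with $\tau\circ\al=\tau$. Let $1<p\le2$ and $r>p'$. Then for every $x\in\mc L^p$ and $\ep>0$ there is $e\in P(\mc M)$ with $\tau(e^\perp)\le\ep$ such that all the operators $ea_n(x,\lb)e$ are bounded and
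$$
V_r\big(\varphi(ea_n(x,\lb)e)\big)\le C_{p,r}\,\ep^{-1/p}\|x\|_p
$$
for every $\lb\in\mathbb C_1$ and every state $\varphi$ of $e\mc Me$. The constant depends only on $p$ and $r$.
\end{teo}

\begin{proof}
Replacing $\tau$ by $\tau/\ep$ and normalizing $x$, we may assume that $\ep=1$ and $\|x\|_p=1$. Choose $\dt>0$ and $1<q<p$ such that $\gamma=1/p+\dt<1-1/r$ and $1-1/q\le\dt$.

If $w\in\mc L^q_+$ and $b$ is its majorant from Theorem \ref{JX}, then $|\tau(ya_n(w,\lb))|\le\tau(yb)$ for all $y\in(\mc L^1\cap\mc M)_+$, $n$ and $\lb$. The sum of an admissible family has $\mc L^{q'}$-norm at most $1$. Writing an arbitrary $w\in\mc L^q$ as a combination of four positive elements, we find that
\begin{equation}\label{crude}
M_K(a(w))\lesssim K\|w\|_q.
\end{equation}

Given $K$, let $x'=x\,1_{[0,K^{1/p}]}(|x|)$ and $x''=x-x'$. Then
$$
\|x'\|_\ii\le K^{1/p},\qquad\|x'\|_2\le K^{1/p-1/2},\qquad\|x''\|_q\le K^{1/p-1/q}.
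$$
Proposition \ref{core} applied to $x'$ and (\ref{crude}) applied to $x''$ give
$$
M_K(a(x))\lesssim K^{1/p+\dt}+K^{1+1/p-1/q}\lesssim K^\gamma.
$$
Proposition \ref{dual} completes the proof.
\end{proof}

If $\tau$ is finite, then $\mc L^p\subset\mc L^2$ for $p\ge2$, and we obtain the whole range of exponents of Theorem \ref{classical}.

\begin{cor}
Let $\tau$ be finite, $1<p\le\ii$ and $r>\max\{2,p'\}$. Then $a(x)$ has the $r$-variational Wiener-Wintner property for every $x\in\mc L^p$. In particular, given $\ep>0$, there is $e\in P(\mc M)$ with $\tau(e^\perp)\le\ep$ for which all the sequences $\{\varphi(ea_n(x,\lb)e)\}$ converge and make $O(\dt^{-r})$ jumps of size $\dt$, uniformly in $\lb\in\mathbb C_1$ and in the state $\varphi$ of $e\mc Me$.
\end{cor}

The same argument gives a Wiener-Wintner theorem for the ergodic Hilbert transform.

\begin{teo}\label{hilbert}
Let $\al$ be a trace preserving automorphism of $\mc M$, and let $r>2$. For every $x\in\mc L^2\cap\mc M$ and $\ep>0$ there is $e\in P(\mc M)$ such that $\tau(e^\perp)\le\ep$ and
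$$
\mc V_r(h(x),e)\le C_r\big(\ep^{-1/2}\|x\|_2+\|x\|_\ii\big).
$$
In particular, the series $\sum_{k\ne0}\lb^k\varphi(e\al^k(x)e)/k$, summed symmetrically, converges for every $\lb\in\mathbb C_1$ and every state $\varphi$ of $e\mc Me$.
\end{teo}

\begin{proof}
As before, we may assume that $\ep=1$. Proposition \ref{core} gives $M_K(h(x))\lesssim K^{1/2+\dt}(\|x\|_2+\|x\|_\ii)$. Choose $\dt$ with $1/2+\dt<1-1/r$ and apply Proposition \ref{dual}.
\end{proof}

\begin{rem}
The restriction $r>2$ cannot be relaxed: the $2$-variation inequality for ergodic averages fails already when $\mc M$ is commutative and $\lb=1$; see \cite{ajs}. We do not claim that the condition $r>p'$ is necessary for $p<2$. Theorem \ref{main} is an estimate of weak type, and the argument does not decide whether the variations can be dominated by a single positive element of $\mc L^p$ in the same range of exponents.
\end{rem}

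\begin{thebibliography}{99}

\bibitem{ajs} M. Akcoglu, R. L. Jones, P. Schwartz, {\it Variation in probability, ergodic theory and analysis}, Illinois J. Math. {\bf 42} (1998), 154--177.

\bibitem{bjt} L. Becker, A. Jamneshan, C. Thiele, {\it Quantitative polynomial Wiener-Wintner theorems}, arXiv:2601.03999.

\bibitem{bkh} P. Bikram, S. Kundu, Hariharan G, {\it Non-commutative Wiener-Wintner theorem for amenable group actions}, arXiv:2606.30194.

\bibitem{bo} J. Bourgain, {\it Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES {\bf 69} (1989), 5--45.

\bibitem{du} P. Durcik, {\it An $L^4$ estimate for a singular entangled quadrilinear form}, Math. Res. Lett. {\bf 22} (2015), 1317--1332.

\bibitem{hlx} G. Hong, W. Liu, B. Xu, {\it Quantitative mean ergodic inequalities: power bounded operators acting on one single noncommutative $L_p$ space}, J. Funct. Anal. {\bf 286} (2024), 110190.

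\bibitem{hs} G. Hong, M. Sun, {\it Noncommutative multi-parameter Wiener-Wintner type ergodic theorem}, J. Funct. Anal. {\bf 275} (2018), 1100--1137.

\bibitem{jkrw} R. L. Jones, R. Kaufman, J. Rosenblatt, M. Wierdl, {\it Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems {\bf 18} (1998), 889--935.

\bibitem{jx} M. Junge, Q. Xu, {\it Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. {\bf 20} (2007), 385--439.

\bibitem{ko} V. Kova\v c, {\it Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. {\bf 28} (2012), 1143--1164.

\bibitem{ktz} V. Kova\v c, C. Thiele, P. Zorin-Kranich, {\it Dyadic triangular Hilbert transform of two general functions and one not too general function}, Forum Math. Sigma {\bf 3} (2015), e25.

\bibitem{lt} M. Lacey, E. Terwilleger, {\it A Wiener-Wintner theorem for the Hilbert transform}, Ark. Mat. {\bf 46} (2008), 315--336.

\bibitem{li} S. Litvinov, {\it A non-commutative Wiener-Wintner theorem}, Illinois J. Math. {\bf 58} (2014), 697--708.

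\bibitem{osttw} R. Oberlin, A. Seeger, T. Tao, C. Thiele, J. Wright, {\it A variation norm Carleson theorem}, J. Eur. Math. Soc. {\bf 14} (2012), 421--464.

\bibitem{ob} M. O'Brien, {\it Noncommutative Wiener-Wintner type ergodic theorems}, arXiv:2106.08906.

\bibitem{oa} OpenAI, preprints on the triangular Hilbert transform and its variation, github.com/openai/math, 2026 (cited from memory, for the method only).

\end{thebibliography}

\end{document}
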